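\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\A{\mathbb{A}}
\def\G{\mathbb{G}}
\def\M{\mathbb{M}}
\def\O{\mathcal{O}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathcal{R}}
\def\Z{\mathbb{Z}}
\def\Gr{\mathbf{G}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Tropical realization spaces and thin Schubert cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Katz and Payne that the tropical realization space of a matroid fan is a torus torsor over the realization space of the matroid. Over any base, a family of tropical realizations is recovered from the global sections of one line bundle. This identifies the tropical realization space with a thin Schubert cell, and shows that the torsor is trivial. We also prove their representability theorem without bounds on regularity, and recover Murphy's Law.
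\end{abstract}

\maketitle

\section{Introduction}

A subvariety of a torus determines a weighted fan, its tropicalization. Katz and Payne \cite{KP} constructed a moduli space for the subvarieties that give a fixed weighted fan, and described this space for the fans that come from matroids. Here we give simpler proofs of both results. The main simplification is in the second, where we exhibit inverse bijections between families of tropical realizations and families of linear spaces.

Let $\Delta$ be a simplicial fan of pure dimension $d$, with a positive integer weight $w(\sigma)$ on each maximal cone. Write $X(\Delta)$ for its toric variety over $\Z$, with dense torus $T$ and orbit closures $V(\sigma)$. The following definition is from \cite{KP}, where Section~2 relates it to tropicalization.

\begin{definition}
A subscheme $Y \subset X(\Delta) \times S$ is a \emph{family of tropical realizations} of $(\Delta,w)$ if $Y \to S$ is flat and proper, and each geometric fiber $Y_s$ is integral of dimension $d$, with $(V(\sigma) \cdot Y_s) = w(\sigma)$ for all maximal cones $\sigma$.
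\end{definition}

\noindent These families form a functor $\R_{\Delta,w}$ of $S$. We omit $w$ when all weights are one.

\begin{theorem}[{\cite[Theorem~1.2]{KP}}] \label{representable}
For $X(\Delta)$ quasiprojective, $\R_{\Delta,w}$ is represented by a scheme $\mathbf R_{\Delta,w}$ of finite type over $\Z$.
\end{theorem}

\noindent As in \cite{KP}, we cut this functor out of a Hilbert scheme and observe that $w$ fixes the degree. The original proof then appeals to uniform bounds for Castelnuovo--Mumford regularity and for Hilbert functions. In Section~\ref{boundedness} we replace both by Chevalley's theorem on constructible sets.

Now let $\M$ be a loop free matroid of rank $d+1$ on a set $E$ with $n+1$ elements, and let $\Delta_\M$ be its matroid fan \cite{AK}. The \emph{thin Schubert cell} $\Gr_\M$ is the subscheme of the Grassmannian of $d$-planes in $\P^n$ where the Pl\"ucker coordinates indexed by bases of $\M$ are invertible and all the others are zero. Its quotient by the torus $T \subset \P^n$ is the realization space $\mathbf R_\M$ of the matroid.

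\begin{theorem} \label{cell}
Taking a linear space $\Lambda$ to the closure of $\Lambda \cap T$ in $X(\Delta_\M)$ gives a $T$-equivariant isomorphism of functors $\Gr_\M \cong \R_{\Delta_\M}$. Every family of tropical realizations of $\Delta_\M$ is smooth over its base.
\end{theorem}

\noindent The proof, in Section~\ref{matroids}, is independent of Theorem~\ref{representable}. It leads at once to the torsor theorem \cite[Theorem~1.4]{KP}, in a slightly sharper form. Let $c(\M)$ be the number of connected components of $\M$.

\begin{theorem} \label{torsor}
There is a natural morphism $\mathbf R_{\Delta_\M} \to \mathbf R_\M$ that is a torsor under a quotient torus of $T$ of rank $\#E - c(\M)$. This torsor is trivial.
\end{theorem}

\begin{remark}
The proof in \cite{KP} starts over a field, with the multiplicity formula of Sturmfels and Tevelev, a study of poles, and geometric tropicalization. It then builds families by iterated blowups, embeds them by means of Cox's functor, and finds the stabilizers in $T$ from the translations preserving the fan. None of these steps is needed here. We do keep one idea from \cite[Section~4]{KP}, that projection to the coordinates in a basis of $\M$ is birational, but we use it to compute the sections of a line bundle. That computation passes to families by base change, and Cramer's rule then gives the equations of $\Gr_\M$, even over a nonreduced base.

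Over a field, linearity of tropical realizations can also be deduced from the fact that matroid fans have degree one; see \cite{Fink} and \cite[Theorem~11.13]{Katz}. This describes the points of $\mathbf R_{\Delta_\M}$, but not its scheme structure. The charts we use are those of De Concini and Procesi \cite{DCP}, and the trivialization is the normal form of Brylawski and Lucas \cite{BL}. Hacking, Keel, and Tevelev \cite{HKT} use direct images and base change in a related way, with logarithmic forms, to embed families of pairs in a Grassmannian.
\end{remark}

The scheme structure is what matters for Murphy's Law, in the sense of Vakil \cite{Vakil}, which we recover in Section~\ref{action}.

\begin{corollary}[{\cite[Theorem~1.7]{KP}}] \label{Murphy}
Each singularity type of finite type over $\Z$ occurs on $\mathbf R_\Delta$ for some two-dimensional fan $\Delta$, with all weights one, whose universal family is smooth.
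\end{corollary}

\smallskip

\noindent \textbf{Conventions.} Base schemes are locally noetherian, and may be nonreduced. Closures are scheme theoretic.

\section{Boundedness and representability} \label{boundedness}

We use Grothendieck's theorem that the Hilbert scheme of a projective scheme over $\Z$, with fixed Hilbert polynomial, is projective \cite{FGA}. We also use that having geometrically reduced, or geometrically integral, fibers is an open condition on the base of a flat proper family \cite[12.2.4]{EGA}.

The next lemma is classical, and goes back to Chow and Grothendieck \cite[Section~2]{FGA}. The proof below combines the cone construction of \cite{Mumford} with a compactness argument, in the spirit of \cite{DS}.

\begin{lemma} \label{bounded}
Fix $r$ and $\delta$. Only finitely many Hilbert polynomials occur among the integral closed subschemes $Y \subset \P^r_K$ of degree $\delta$, as $K$ ranges over all algebraically closed fields.
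\end{lemma}

\begin{proof}
Let $y$ be a closed point outside $Y$. Project to $\P^{\dim Y + 1}$ from a linear space disjoint from the cone over $Y$ with vertex $y$. The image of $Y$ is a hypersurface of degree at most $\delta$ that misses the image of $y$, so some form of degree $\delta$ vanishes on $Y$ but not at $y$. Hence $Y$ is, as a set, the zero locus of $m = \binom{r+\delta}{r}$ forms of degree $\delta$. Let $P$ be the affine space over $\Z$ of all $m$-tuples of such forms, and let $Z \subset \P^r \times P$ be their zero locus.

Let $H_\phi$ be the scheme of finite type parametrizing geometrically reduced subschemes of $\P^r$ with Hilbert polynomial $\phi$. Over $P \times H_\phi$ we have two families, $Z$ and the universal one. Their fibers have the same support exactly away from the image of their symmetric difference. By Chevalley's theorem this locus is constructible, and so is its image $P_\phi \subset P$. A point lies in $P_\phi$ if and only if the geometric fiber of $Z$, with its reduced structure, has Hilbert polynomial $\phi$. The sets $P_\phi$ therefore partition $P$. Finally, any cover of a noetherian scheme by constructible sets has a finite subcover. This follows by noetherian induction, since a constructible set containing a generic point contains a nonempty open set.
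\end{proof}

\begin{proof}[Proof of Theorem~\ref{representable}]
Embed $X = X(\Delta)$ in $\P^r$ by a very ample invariant divisor $D$, and let $\overline X$ be its closure. The invariant prime divisors $D_\rho$ on $X$ are $\Q$-Cartier. A product of $d$ distinct ones is a positive rational multiple of $V(\sigma)$ if their rays span a cone $\sigma$, and is zero otherwise \cite[Section~5.1]{Fulton}. Hence the numbers $(V(\sigma) \cdot Y_s)$ are locally constant in flat proper families of dimension $d$. Being geometrically integral of dimension $d$ and missing $\overline X \smallsetminus X$ are also open conditions. So $\R_{\Delta,w}$ is an open subscheme of the Hilbert scheme of $\overline X$.

Using the linear equivalences among the $D_\rho$ to remove repeated factors, write $D^d = \sum c_\sigma [V(\sigma)]$, with rational coefficients that depend only on $\Delta$ and $D$. Then every geometric fiber $Y_s$ has degree $\sum c_\sigma w(\sigma)$. By Lemma~\ref{bounded}, our open subscheme involves only finitely many Hilbert polynomials, and so has finite type.
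\end{proof}

\section{Linear spaces and matroid fans} \label{matroids}

We begin with notation. For $I \subset E$, let $e_I$ be the image of $\sum_{i \in I} e_i$ in $\Z^E/\Z(1,\ldots,1)$. Chains of nonempty proper subsets of $E$ span the cones of the permutahedral fan, whose toric variety $\overline X$ is smooth and projective. Its invariant divisors $D_I$ and $D_J$ meet only when $I$ and $J$ are nested. The fan $\Delta_\M$ consists of the cones given by chains of flats, so $X = X(\Delta_\M)$ is obtained from $\overline X$ by removing the $D_I$ for which $I$ is not a flat.

Let $L$ be the pullback of $\O(1)$ under the toric morphism $\overline X \to \P^n$. The homogeneous coordinates $x_i$, for $i \in E$, generate $L$, and $x_i$ has divisor $\sum_{I \ni i} D_I$. We note two consequences.
\begin{enumerate}
\item[(a)] Each ratio $x_i/x_j$ is a morphism $\overline X \to \P^1$, vanishing exactly on the $D_I$ with $i \in I$ and $j \notin I$. Indeed, its zeros and poles are disjoint, since they are indexed by sets that are not nested.
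\item[(b)] If $B$ is a basis of $\M$, the sections $x_b$ for $b \in B$ generate $L$ on $X$. Indeed, the divisors through a point of $X$ are indexed by a chain of proper flats, and the largest of these does not contain $B$.
\end{enumerate}

An ordered basis $B = (b_1, \ldots, b_{d+1})$ determines a maximal cone $\sigma$ of $\Delta_\M$, spanned by $e_{F_1}, \ldots, e_{F_d}$, where $F_k$ is the flat spanned by $b_1, \ldots, b_k$. Every maximal cone arises this way. For $j \notin B$, let $k(j)$ be the least $k \leq d+1$ with $j \in F_k$, and set
\[
z_k = x_{b_k}/x_{b_{k+1}} \quad (1 \leq k \leq d), \qquad u_j = x_j/x_{b_{k(j)}} \quad (j \notin B).
\]
These ratios correspond to the edges of a tree on $E$, so they are a basis for the characters of $T$. The pairing of $z_k$ with $e_{F_l}$ is $\delta_{kl}$, and that of $u_j$ is zero. The chart of $\sigma$ is therefore $U_\sigma = \Spec \Z[z_k, u_j^{\pm 1}]$, and $V(\sigma) \subset U_\sigma$ is cut out by $z_1, \ldots, z_d$.

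Both functors in Theorem~\ref{cell} are Zariski sheaves, so we work over an affine base $S = \Spec A$. For each basis $B$, a linear space $\Lambda \in \Gr_\M(A)$ is cut out by unique equations of the form
\begin{equation} \label{linear}
x_j = \sum_{b \in B} a_{jb} x_b \qquad (j \notin B).
\end{equation}
Up to sign, $a_{jb}$ is the ratio of the Pl\"ucker coordinates indexed by $B - b + j$ and $B$. Thus \emph{$a_{jb}$ is a unit if $B - b + j$ is a basis, and is zero otherwise}. Let $Y_\Lambda$ be the closure of $\Lambda \cap T_S$ in $\overline X_S$.

\begin{proposition} \label{closure}
The scheme $Y_\Lambda$ lies in $X_S$, and is a smooth family of tropical realizations of $\Delta_\M$. Its formation commutes with base change.
\end{proposition}

\begin{proof}
Suppose $I$ is not a flat. Choose $j \notin I$ in the span of $I$, and a basis $B$ such that $B \cap I$ spans $I$. Then (\ref{linear}) gives $1 = \sum_{b \in B \cap I} a_{jb}\, x_b/x_j$ on $\Lambda \cap T_S$. By (a), the right side is regular near $D_I$ and vanishes on it. So $Y_\Lambda$ misses $D_I$, and is a subscheme of $X_S$, proper over $S$.

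Now take an ordered basis $B$, with cone $\sigma$. Let $j \notin B$ and $k = k(j)$. The set $B - b_l + j$ is a basis for $l = k$, and is not a basis for $l > k$. After division by $x_{b_k}$, equation (\ref{linear}) reads
\[
u_j = f_j(z), \qquad \mbox{where } f_j(z) = \sum_{l \leq k} a_{jb_l}\, z_l \cdots z_{k-1},
\]
and the constant term $a_{jb_k}$ is a unit. These equations define a graph in $U_\sigma \times S$, which $z$ identifies with the open neighborhood of the zero section in $\A^d_S$ where all $f_j$ are invertible. On this graph $z_1 \cdots z_d$ is a nonzerodivisor, and inverting it gives $\Lambda \cap T_S$. So the graph is the part of $Y_\Lambda$ in this chart.

It follows that $Y_\Lambda$ is smooth over $S$ and commutes with base change. Each geometric fiber is the closure of a nonempty open subset of a $d$-plane, and meets $V(\sigma)$ transversally in the single point $z = 0$.
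\end{proof}

\begin{proposition} \label{converse}
Every family $Y$ of tropical realizations of $\Delta_\M$ over $S$ is equal to $Y_\Lambda$ for a unique $\Lambda \in \Gr_\M(A)$.
\end{proposition}

The space $\Lambda$ will be cut out by the linear relations among the $x_i$ on $Y$. To find these relations, we first consider a single fiber.

\begin{lemma} \label{fiber}
Let $Y \in \R_{\Delta_\M}(K)$, with $K$ an algebraically closed field. Then $Y$ meets every invariant divisor $D_F$ of $X$ and is contained in none. For each basis $B$ of $\M$, the $x_b$ with $b \in B$ are a basis of $H^0(Y,L)$.
\end{lemma}

\begin{proof}
Order $B$, and consider the morphism $q = (z_1, \ldots, z_d) : X \to (\P^1)^d$ given by (a). A point of $q^{-1}(0)$ lies on divisors $D_{G_1}, \ldots, D_{G_d}$, where $G_k$ is a flat containing $b_k$ but not $b_{k+1}$. These flats are nested, so $G_1 \subsetneq \cdots \subsetneq G_d$. Then $G_k$ has rank $k$ and contains $b_1, \ldots, b_k$, so $G_k = F_k$. Thus the point lies in $V(\sigma)$. Since the $z_k$ cut out $V(\sigma)$ in $U_\sigma$, we have $q^{-1}(0) = V(\sigma)$ as schemes. The projection formula gives
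\[
\deg (q|_Y) = (V(\sigma) \cdot Y) = 1.
\]
So $q|_Y$ is surjective and birational. In particular, $Y$ meets $V(\sigma) \subset D_{F_k}$, and $Y \not\subset D_{F_k}$ because $z_k$ is nonconstant on $Y$. Every nonempty proper flat is some $F_k$, for a suitable ordered basis, and this proves the first claim.

By (b), the $x_b$ define a proper morphism $p : Y \to \P^d$ with $p^*\O(1) = L$. It is birational, since the $z_k$ generate the function field of $Y$. As $\P^d$ is normal, $p_*\O_Y = \O_{\P^d}$, and hence $H^0(Y,L) = H^0(\P^d, \O(1))$.
\end{proof}

We pass to families by two standard facts about a flat projective scheme $Y$ over $\Spec A$. First, if $H^0(Y,L)$ spans $H^0(Y_s,L)$ for every point $s$, then $H^0(Y,L)$ is locally free, with fibers $H^0(Y_s,L)$ \cite[Theorem~III.12.11]{Hartshorne}. Second, a local function on $Y$ that is a nonzerodivisor on every fiber is a nonzerodivisor, and its zero scheme is flat over $A$ \cite[Corollary to Theorem~22.5]{Matsumura}.

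\begin{proof}[Proof of Proposition~\ref{converse}]
Let $W = H^0(Y,L)$. By Lemma~\ref{fiber} and the first fact, $W$ is free on $\{x_b\}_{b \in B}$ for every basis $B$ of $\M$. The kernel of the surjection $A^E \to W$ therefore cuts out a family of $d$-planes $\Lambda \subset \P^n_S$. Its Pl\"ucker coordinates are the determinants $\det_I$ of the $(d+1)$-tuples $(x_i)_{i \in I}$, taken in a fixed basis of $W$. These are units when $I$ is a basis of $\M$.

If $I$ is not a basis, it spans a proper flat $F$, and the $x_i$ with $i \in I$ vanish on $Y \cap D_F$. By Cramer's rule, $\det_I \cdot\, W$ lies in the span of these $x_i$. Since $W$ generates $L$, the function $\det_I$ vanishes on $Y \cap D_F$. But $Y \cap D_F$ is flat and surjective over $S$, by Lemma~\ref{fiber} and the second fact. Hence $\det_I = 0$ in $A$, and $\Lambda \in \Gr_\M(A)$.

The second fact also shows that the local equations of the $D_F$ are nonzerodivisors on $Y$, so $Y$ is the closure of $Y \cap T_S$. Since $Y \cap T_S \subset \Lambda$, we get $Y \subset Y_\Lambda$. The geometric fibers of both schemes are integral of dimension $d$, so they coincide. As $Y$ is flat, its ideal sheaf in $Y_\Lambda$ then restricts to zero on every fiber, and is zero by Nakayama's Lemma.

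For uniqueness, suppose $Y = Y_{\Lambda'}$. The equations (\ref{linear}) of $\Lambda'$ hold on $Y \cap T_S$, and hence in $W$. The $x_b$ are a basis of $W$, so these are also the equations of $\Lambda$.
\end{proof}

\noindent The map $\Lambda \mapsto Y_\Lambda$ commutes with translation by $T$, so Propositions~\ref{closure} and \ref{converse} prove Theorem~\ref{cell}.

\section{The torus action and Murphy's Law} \label{action}

An arrangement of hyperplanes realizing $\M$ is given by a $(d+1) \times (n+1)$ matrix whose maximal minors are invertible on the bases of $\M$ and zero elsewhere. The realization space $\mathbf R_\M$ is the quotient of the scheme of such matrices by row operations and scaling of columns, which we take as a quotient of sheaves. Dividing first by row operations gives $\Gr_\M$, so $\mathbf R_\M = \Gr_\M/T$. Let $T_\M \subset T$ be the subtorus of points whose coordinates are constant on each connected component of $\M$.

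\begin{proof}[Proof of Theorem~\ref{torsor}]
By Theorem~\ref{cell}, it suffices to show that $T_\M$ acts trivially on $\Gr_\M$, and that $\Gr_\M \to \Gr_\M/T$ is a trivial $T/T_\M$-torsor. Fix a basis $B$. In the coordinates (\ref{linear}), an element $t \in T$ multiplies $a_{jb}$ by $t_j/t_b$.

Form a graph on $E$ by joining $j \notin B$ to $b \in B$ when $B - b + j$ is a basis. Its components are those of $\M$. Indeed, each edge lies in a circuit. Conversely, if $I$ is a component of the graph, then $B \cap I$ spans $I$ and $B \smallsetminus I$ spans $E \smallsetminus I$, so $\M$ is the direct sum of its restrictions to these two sets. Since $a_{jb} = 0$ unless $j$ and $b$ are joined, $T_\M$ acts trivially.

Choose a spanning forest $\Phi$ of the graph. It has $\#E - c(\M)$ edges, and the corresponding characters $t_j/t_b$ identify $T/T_\M$ with $\G_m^\Phi$. The units $a_{jb}$ indexed by these edges give an equivariant morphism
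\[
\alpha : \Gr_\M \to T/T_\M.
\]
The action map $T/T_\M \times \alpha^{-1}(1) \to \Gr_\M$ is then an isomorphism, with inverse $\Lambda \mapsto (\alpha(\Lambda), \alpha(\Lambda)^{-1} \Lambda)$. Hence $\mathbf R_\M$ is represented by $\alpha^{-1}(1)$, and $\Gr_\M$ is a trivial torsor over it.
\end{proof}

\noindent In particular, $\mathbf R_{\Delta_\M}$ has a point over a field exactly when $\M$ is realizable over that field.

\begin{proof}[Proof of Corollary~\ref{Murphy}]
Mn\"ev's theorem, in Lafforgue's form \cite[Section~1.8]{Lafforgue}, says that each singularity type of finite type over $\Z$ occurs on $\mathbf R_\M$ for some loop free matroid $\M$ of rank three. The fan $\Delta_\M$ is then two-dimensional. By Theorem~\ref{torsor}, $\mathbf R_{\Delta_\M}$ is the product of $\mathbf R_\M$ with a torus, so it has the same singularity types. Its universal family is smooth by Theorem~\ref{cell}.
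\end{proof}

\end{document}
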